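# The Cauchy problem of f(T) gravity on its characteristic foliation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the initial value problem of four-dimensional vacuum $f(T)$ gravity when the gradient of the torsion scalar $T$ is timelike. The level sets of $T$ are characteristic, and evolution from them has been expected to be non-unique. We show that the constraint on the flat connection hides an algebraic degeneracy constraint. With its help, the lapse and the Lorentz variables are governed by a system on each level set whose ellipticity is decided by an explicit sextic polynomial. For closed level sets and an open class of data, we prove local existence, geometric uniqueness and continuous dependence for the full nonlinear theory. The class contains spatially curved cosmologies and perturbations of them with the free data of General Relativity. We also show that uniqueness can fail outside this class, and that around spherical cosmologies the linearized problem is ill posed on every hypersurface transversal to the level sets.

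## 1. Introduction

A teleparallel spacetime carries a Lorentzian metric and a flat metric connection. The torsion of this connection defines a scalar $T$, which differs from the scalar curvature by a divergence. The theory with Lagrangian $f(T)$ is among the most studied modifications of General Relativity (GR) in cosmology [CCDS]. For nonlinear $f$ the flat connection enters the field equations, and it has remained open whether the theory has any well-posed initial value formulation.

The evidence so far has been negative. Ong, Izumi, Nester and Chen [OINC] and Izumi, Gu and Ong [IGO] studied the characteristics of the theory. They found that the level sets of $f'(T)$ are characteristic and that spatially flat cosmologies can evolve non-uniquely; see also [CINO]. Hamiltonian analyses give five degrees of freedom [LMM, BN], or three [FG], and Blagojević and Nester also find a special sector with two [BN]. No extra propagating mode is seen in linear cosmological perturbations, which is usually taken as a sign of strong coupling. The closest precursor of our result is the observation in [BDH+] that on spatially curved cosmologies the linearized equations determine all the perturbations. Recent work on hyperbolicity concerns linear $f$ [CG]. We know of no well-posedness theorem for nonlinear $f$.

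In this paper we prove such a theorem, taking the characteristic level sets themselves as initial hypersurfaces. We borrow our terminology from the analysis of lightlike boundaries in GR by Canepa, Cattaneo and Tecchiolli [CCT], which builds on the construction of Kijowski and Tulczyjew [KT]. There, the fields not seen by the boundary two-form are fixed by a *structural constraint*. When the linear map in this constraint degenerates, the equations lying in its cokernel are isolated and imposed as a *degeneracy constraint*. A similar pattern occurs here for a differential operator, and the resulting constraint restores ellipticity.

We also borrow the self-dual variables of Ashtekar [As] and the use of the curvature as an unknown, as in Friedrich's reductions [Fr]. Coupling evolution equations to an elliptic equation for the lapse is familiar from [AM]. Instantaneous modes that should not be counted as degrees of freedom were discussed for scalar-tensor theories in [DLM+].

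### 1.1. Structure of the paper

The rest of the Introduction recalls the theory and describes the results. Section 2 contains the identities used throughout. In Section 3 we decompose the field equations along the level sets. Section 4 treats the degeneracy and contains the main result, Theorem 11. Section 5 applies it to cosmological data. Appendix A deals with transversal hypersurfaces, and the longer proofs are in Appendix B.

### 1.2. Teleparallel formalism

Let $g$ be a metric of signature $(-,+,+,+)$ with Levi-Civita connection $\nabla$, and let $\mathring\nabla$ be a flat $g$-compatible connection. If its holonomy is trivial, the pair comes from a global tetrad; this is the pure tetrad formulation. Put $C=\nabla-\mathring\nabla$ and $w^\mu=C_\nu{}^{\mu\nu}$, where the first index of $C$ is the form index. The torsion scalar is
$$T=-[C_\mu,C_\nu]^{\mu\nu}=R-2\nabla_\mu w^\mu. \tag{1}$$
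With this sign, $f(T)=T$ is GR.

Throughout, $f$ is smooth on an interval on which $f'f''\ne0$. Set $\phi=f'(T)$ and $V(\phi)=Tf'(T)-f(T)$. The action is equivalent to
$$\int\big(\phi R+2w^\mu\partial_\mu\phi-V(\phi)\big)\,\mathrm{vol}_g .$$
Regarded as a functional of an independent Lorentz connection in place of $\nabla$, it is stationary at the Levi-Civita connection. We may therefore vary the tetrad with both connections fixed. After subtracting the trace, the field equations are
$$\phi R_{\mu\nu}+\partial_\mu\phi\,w_\nu-C_{\mu\nu\alpha}\nabla^\alpha\phi=\tfrac12V(\phi)g_{\mu\nu},\qquad T=V'(\phi). \tag{2}$$
Varying $\mathring\nabla$ among flat connections only reproduces the antisymmetric part of (2) [GKS].

We assume that $d\phi$ is timelike and use $t=\phi$ as time. We call the level sets of $t$ *leaves*, and write $\rho(t)=V(t)/2t$.

### 1.3. Overview

On a leaf, the boundary term of the action is $t$ times that of GR. It does not involve the flat connection, which is described on the leaf by a complex tensor $Z$. The antisymmetric part of (2) says that $Z$ is symmetric. This is our structural constraint.

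Preserving it in time gives an equation for the infinitesimal Lorentz transformation $\lambda$ that moves the flat connection. Its principal part is $\operatorname{curl}\lambda$, whose symbol has a kernel and a cokernel. We isolate the cokernel by taking a divergence. Because of flatness, the divergence of the structural constraint is *algebraic*. This is our degeneracy constraint. Unlike in [CCT], it follows from the other constraints, but it supplies the missing equation at the level of symbols.

| | Lightlike boundary [CCT] | Leaf in $f(T)$ gravity |
|---|---|---|
| Field to be fixed | part of the connection $\omega$ | the flat connection |
| Structural constraint | condition on $d_\omega e$ | $Z$ is symmetric |
| Degenerate map | $v\mapsto[v,e]$ | $\lambda\mapsto\xi\wedge\lambda$ |
| Degeneracy constraint | $R_\tau$ | equation (9) |

The lapse and $\lambda$ then solve a linear system on each leaf. We call the data *regular* if this system is elliptic, has no kernel beyond the one forced by symmetry, and gives a nowhere vanishing lapse. Theorem 11 states that the Cauchy problem is well posed for regular data. Section 5 shows that such data exist, with two free transverse traceless tensors.

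We do not treat matter, noncompact leaves, or regions where $d\phi$ is not timelike. Regularity is an open condition at fixed holonomy, but we do not claim that it is dense.

## 2. Technical results

Let $\Sigma$ be a closed, connected, oriented three-manifold; it is parallelizable. We identify $\mathfrak{so}(3,1)$ with $(\mathbb C^3,\times)$: the element $r+ib$ maps a spatial vector $W$ to $r\times W+(b\cdot W)n$, and the unit timelike vector $n$ to $b$.

For $\mathbb C^3$-valued forms, the symbols $\cdot$ and $\times$ denote the bilinear dot and cross products combined with the wedge product. For a connection one-form $A$ we put $d_A=d+A\times$ and $F_A=dA+\frac12A\times A$.

A positively oriented real coframe $\theta=(\theta^1,\theta^2,\theta^3)$ defines a metric $h$, a Hodge star $*$ and a volume form $\mathrm{vol}$. We identify $\mathbb C^3$-valued functions with complex vector fields, and a $\mathbb C^3$-valued one-form $S^m=S_{lm}\theta^l$ with the matrix $(S_{lm})$. We set
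$$\langle S,S'\rangle=\operatorname{tr}S\operatorname{tr}S'-\operatorname{tr}(SS'),\qquad S[\xi]=\langle S,\xi\otimes\xi\rangle .$$
The norm of $H^s(\Sigma)$ is $\|\cdot\|_s$.

**Lemma 1.** *For $\mathbb C^3$-valued one-forms $S,S'$ the following hold.*

1. *Each of the conditions $S\cdot\theta=0$ and $(*S)\times\theta=0$ is equivalent to the symmetry of $S$.*
2. *$*(S\times\theta)=\operatorname{tr}S-S^T$, $\ (*S)\cdot\theta=\operatorname{tr}S\,\mathrm{vol}$, and $(S\times\theta)\times\theta=-\theta\wedge(S\cdot\theta)$.*
3. *The matrix $*(S\times S')$ has trace $\langle S,S'\rangle$, and it is symmetric if $S$ and $S'$ are.*

*Proof.* Use $*(S\times S')_{lm}=\epsilon_{lpq}\epsilon_{mbc}S_{pb}S'_{qc}$ and contract the $\epsilon$ symbols. ∎

Our fields on $\Sigma$ are a coframe $\theta$ and two connections $A$ and $B$. We write
$$\begin{gathered}\Gamma=\operatorname{Re}A,\qquad K=\operatorname{Im}A,\qquad Z=B-\Gamma=k+iX,\qquad Y=K-X,\\ \mathcal F=*F_A,\qquad \mathcal T=d_\Gamma\theta ,\end{gathered}\tag{3}$$
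with $k$ and $X$ real. Let $\mathfrak s=\{\sigma:d_B\sigma=0\}$ be the space of parallel sections. Its complex dimension is at most three.

**Lemma 2.** *If $F_B=0$, then*
$$d_AY=\operatorname{Im}F_A+k\times X+iK\times Y, \tag{4}$$
$$d(Z\cdot\theta)=-\Big(\operatorname{Re}\operatorname{tr}\mathcal F+\tfrac12\langle K,K\rangle+\tfrac12\langle Z,Z\rangle\Big)\mathrm{vol}-Z\cdot\mathcal T, \tag{5}$$
$$\int_\Sigma(\sigma\cdot\theta)\wedge(Z\cdot\theta)=\int_\Sigma\sigma\cdot(\mathcal T\times\theta)\qquad\text{for all }\sigma\in\mathfrak s. \tag{6}$$

*Proof.* We have $F_A=F_\Gamma-\frac12K\times K+i\,d_\Gamma K$ and $0=F_\Gamma+d_\Gamma Z+\frac12Z\times Z$. The imaginary parts give $d_\Gamma K=\operatorname{Im}F_A$ and $d_\Gamma X=-k\times X$, whence (4). Substituting $d_\Gamma Z$ in $d(Z\cdot\theta)=d_\Gamma Z\cdot\theta-Z\cdot\mathcal T$ gives (5). For (6), integrate $\frac12d(\sigma\cdot(\theta\times\theta))=\sigma\cdot(d_B\theta\times\theta)$, using $d_B\theta=\mathcal T+Z\times\theta$ and Lemma 1. ∎

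## 3. Boundary structure of a leaf

Near a compact leaf, the normal flow puts the metric in the form $g=-N^2dt^2+h_t$. The unit normal is $n=N^{-1}\partial_t$. We allow $N$ to have either sign, so that $n$ can be either normal.

Choose an orthonormal coframe on one leaf and Fermi transport it along $n$. In this frame
$$\nabla\ \leftrightarrow\ A+i\,a\,dt,\qquad \mathring\nabla\ \leftrightarrow\ B+\lambda\,dt ,$$
where $a$ is real and $\lambda$ is complex. Then $K$ is the second fundamental form, and $X$ is its analogue $\mathring\nabla n$. A dot denotes $\partial_t$, and $d$ is the differential on $\Sigma$.

**Proposition 3.** *Let $N$ be nowhere zero. The fields above define a solution of (2) with $\phi=t$ if and only if*
$$\dot\theta=NK,\qquad \dot A=i\,d_Aa-iN\mathcal F-\frac itY,\qquad \dot B=d_B\lambda,\qquad a\cdot\theta=dN, \tag{7}$$
*the connection $B$ is flat, and the following quantities vanish:*
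$$\begin{gathered}\mathcal T,\qquad \mathcal G=K\cdot\theta,\qquad \mathcal V=\mathcal F\cdot\theta,\qquad \mathcal S=\operatorname{tr}\mathcal F+\rho,\\ \mathcal L=Z\cdot\theta,\qquad \mathcal C=\langle K,Y\rangle+t\rho' .\end{gathered}\tag{8}$$

*Proof.* The connection $A+ia\,dt$ is torsion-free exactly when $\mathcal T=\mathcal G=0$ and the first and last equations in (7) hold. The connection $B+\lambda\,dt$ is flat exactly when $F_B=0$ and the third equation holds. Assume these conditions.

Since $\operatorname{grad}\phi=-n/N$ and $C_{lmn}=Y_{lm}$, the first equation in (2) has the components
$$tR_{lm}+\frac{Y_{lm}}N=t\rho\,\delta_{lm},\qquad R_{ln}=0,\qquad tR_{nl}+\frac{\epsilon_{lmb}k_{mb}}N=0,\qquad tR_{nn}=\frac{\operatorname{tr}Y}N-t\rho .$$
They are equivalent to the symmetry of $Z$ together with
$$G_{nn}=\rho,\qquad R_{nl}=0,\qquad R_{lm}=\rho\,\delta_{lm}-\frac{Y_{lm}}{tN}.$$

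By the Gauss and Codazzi equations, $\operatorname{Re}\mathcal F$ is symmetric with trace $-G_{nn}$. Moreover $\operatorname{Im}\mathcal F$ is traceless, and it is symmetric exactly when $R_{nl}=0$. So the first two conditions are $\mathcal S=\mathcal V=0$. The symmetries of the Riemann tensor give
$$N^{-1}(\dot A-i\,d_Aa)_{lm}=\operatorname{Im}\mathcal F_{ml}+i\big(R_{lm}-\operatorname{Re}\mathcal F_{lm}+\operatorname{Re}\operatorname{tr}\mathcal F\,\delta_{lm}\big).$$
Hence the third condition is the second equation in (7).

It remains to impose $T=V'(t)=2\rho+2t\rho'$. On the leaves the contorsion is $A-B=-k+iY$. The normal component of $C$ enters (1) only through its product with the antisymmetric part of $A-B$, which vanishes. Thus $T=\langle k,k\rangle-\langle Y,Y\rangle$. By (5) and the constraints already obtained,
$$\mathcal D:=\langle Z,Z\rangle+\langle K,K\rangle-2\rho=0. \tag{9}$$
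The real part of (9) turns the formula for $T$ into $T=2\rho-2\langle K,Y\rangle$. So $T=V'(t)$ is equivalent to $\mathcal C=0$. ∎

We call $\mathcal L=0$ the structural constraint and (9) the degeneracy constraint. In tensorial terms, the constraints define the following initial data.

**Definition 4.** *Leaf data* at level $t_0$ consist of a smooth metric $h$ on $\Sigma$, a real symmetric tensor $K$ and a complex symmetric tensor $Z=k+iX$. With $D$ and $\bar R$ the Levi-Civita connection and scalar curvature of $h$, we require that $D+Z\times$ be flat and that, at $t=t_0$,
$$\bar R+\langle K,K\rangle=2\rho,\qquad \operatorname{div}K=d\operatorname{tr}K,\qquad \langle K,K-X\rangle=-t\rho'.$$

## 4. Degenerate boundary structure

### 4.1. Fixing the multipliers

Equations (7) do not evolve $N$ and $\lambda$. These fields must be fixed by the preservation of $\mathcal L$ and $\mathcal C$. From (7) we obtain the identity of forms $\dot Z=d_B\lambda+K\times a-N\operatorname{Im}\mathcal F$ and, for the matrices of frame components,
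$$\partial_t(K_{lm})=\big(d_\Gamma a-N(\operatorname{Re}\mathcal F+K^2)-Y/t\big)_{lm},\qquad \partial_t(X_{lm})=\big(\operatorname{Im}d_B\lambda-NKX\big)_{lm}. \tag{10}$$
Without using any constraint, it follows that
$$\dot{\mathcal L}=\mathcal M-\lambda\cdot\mathcal T-N\operatorname{Im}\mathcal V,\qquad \dot{\mathcal C}=\mathcal N-J, \tag{11}$$
where
$$\begin{aligned}\mathcal M&=d(\lambda\cdot\theta)-\lambda\cdot(Z\times\theta)-a\cdot(K\times\theta)+N\,Z\cdot K,\\ \mathcal N&=\langle d_\Gamma a-N(\operatorname{Re}\mathcal F+K^2),K+Y\rangle-\langle\operatorname{Im}d_B\lambda-NKX,K\rangle,\\ J&=t^{-1}\langle Y,K+Y\rangle-(t\rho')'.\end{aligned} \tag{12}$$

With $a=\operatorname{grad}N$, this defines a real-linear operator $\mathcal P(N,\lambda)=(\mathcal M,\mathcal N)$. The principal part of $\mathcal M$ in $\lambda$ is degenerate, but $d\mathcal M$ is still of first order in $(N,a,\lambda)$. We therefore consider the first-order operator
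$$\mathcal E(N,a,\lambda)=\big(dN-a\cdot\theta,\ d(a\cdot\theta),\ \mathcal M,\ d\mathcal M,\ \mathcal N\big). \tag{13}$$
On the constraint set, the equation $d\mathcal M=0$ expresses the preservation of (9).

**Lemma 5.** *For leaf data, the principal symbol of $\mathcal E$ at $\xi\neq0$ is injective if and only if*
$$P(\xi):=k[\xi]^2\big(X[\xi]+2Y[\xi]\big)-X[\xi]\,Y[\xi]^2\ne0. \tag{14}$$

*Proof.* The first three components of the symbol vanish exactly when $N=0$, $a=u_0\xi$ and $\lambda=(u_1+iu_2)\xi$, with $u_0,u_1,u_2$ real. On such vectors, the symbol of $-d\mathcal M$ is $Z[\xi](u_1+iu_2)+K[\xi]u_0$. The symbol of $\mathcal N$ is $(K+Y)[\xi]u_0-K[\xi]u_2$. We obtain the real system
$$\begin{pmatrix}k[\xi]&-X[\xi]&K[\xi]\\ X[\xi]&k[\xi]&0\\0&-K[\xi]&(K+Y)[\xi]\end{pmatrix}\begin{pmatrix}u_1\\u_2\\u_0\end{pmatrix}=0 .$$
Since $K=X+Y$, its determinant is $P(\xi)$. ∎

Let $\mathcal W^s$ be the space of complex two-forms $\beta\in H^s$ with $d\beta\in H^s$. Then $\mathcal P:H^2\times H^1\to\mathcal W^0\times L^2$ is bounded. For leaf data, its kernel contains $\{0\}\times\mathfrak s$.

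**Lemma 6.** *For leaf data, the real bilinear form*
$$\int_\Sigma\operatorname{Im}\big[(\lambda'\cdot\theta)\wedge\mathcal M(N,\lambda)\big]-N'\mathcal N(N,\lambda)\,\mathrm{vol}$$
*is symmetric in $(N,\lambda)$ and $(N',\lambda')$. If $P(\xi)\neq0$ for all $\xi\ne0$, then $\ker\mathcal P$ is finite-dimensional and consists of smooth fields. The range of $\mathcal P$ is then the annihilator of $\ker \mathcal P$ under this pairing.*

The proof is in Appendix B.

**Definition 7.** Leaf data are *regular* if:

- (R1) $P(\xi)\ne0$ for all $\xi\in T^*\Sigma\setminus0$;
- (R2) $\ker\mathcal P=\{0\}\times\mathfrak s$;
- (R3) the function $N$ solving $\mathcal P(N,\lambda)=(0,J)$ has no zeros.

Under (R1) and (R2), the function $N$ in (R3) exists and is unique by Lemma 6.

### 4.2. The reduced system

Fix regular leaf data at level $t_0$ and an orthonormal coframe $\theta_0$. Choose a basis $\sigma_\alpha$ of $\mathfrak s$, and define once and for all
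$$\beta_\alpha=*\,\overline{\sigma_\alpha\cdot\theta_0},\qquad \ell_\alpha(\lambda)=\int_\Sigma(\lambda\cdot\theta_0)\wedge\beta_\alpha .$$
The Gram matrix $\ell_\alpha(\sigma_{\alpha'})$ is invertible.

The unknown of the reduced system is $U=(\theta,\Theta,A,B,\mathcal F)$, where $\Theta$ and $\mathcal F$ are now independent fields. We call $U$ *compatible* if
$$\Theta=d\theta,\qquad *\mathcal F=F_A,\qquad F_B=0.$$
Our data define a compatible $U_0$. We evolve $U$ by the first three equations of (7) and by
$$\begin{aligned}\dot\Theta&=dN\wedge K+N(\operatorname{Im}*\mathcal F-\Gamma\times K),\\ \partial_t(*\mathcal F)&=i(*\mathcal F)\times a-i\,d_A(N\mathcal F)-\frac it\big(\operatorname{Im}*\mathcal F+k\times X+iK\times Y\big).\end{aligned} \tag{15}$$
The multipliers $\mathsf m=(N,a,\lambda,\kappa)$, with constants $\kappa_\alpha\in\mathbb C$, are determined at each time by
$$a\cdot\theta=dN,\qquad \mathcal M=\sum_\alpha\kappa_\alpha\beta_\alpha,\qquad \mathcal N=J,\qquad \ell_\alpha(\lambda)=0. \tag{16}$$
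The constants $\kappa_\alpha$ absorb the cokernel of $\mathcal P$ away from the constraint set. They will turn out to vanish.

**Lemma 8.** *There is $\delta>0$ such that (16) has a unique smooth solution $\mathsf m(t,U)$ whenever $U$ is smooth and compatible, $\|U-U_0\|_4<\delta$ and $|t-t_0|<\delta$. It depends smoothly on parameters, and for all integers $s\geq4$,*
$$\|\mathsf m(t,U)\|_{s+1}\le C_s(1+\|U\|_s),\qquad \|\mathsf m(t,U)-\mathsf m(t,U')\|_1\le C\|U-U'\|_0 . \tag{17}$$

**Proposition 9.** *There is $\tau>0$ such that every smooth compatible initial value sufficiently close to $U_0$ in $H^5$ gives a smooth compatible solution of the reduced system for $|t-t_0|<\tau$. This solution is unique, and it depends continuously on the initial value in the $C^\infty$ topology.*

Both proofs are in Appendix B.

### 4.3. Constraints of the theory

**Proposition 10.** *Suppose that the initial value in Proposition 9 comes from leaf data with the same $\dim\mathfrak s$ as $U_0$. After shrinking $\tau$ and the neighbourhood of $U_0$, the constraints (8) and the constants $\kappa_\alpha$ vanish for all $|t-t_0|<\tau$.*

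*Proof.* By (11) and (16), $\mathcal C$ vanishes identically. Put $v_p=\epsilon_{plm}\mathcal F_{lm}$, so that $\mathcal V=v_p*\theta^p$, and let
$$\mathcal Q=(\mathcal T,\mathcal G,\mathcal L,v,\mathcal S,\mathcal D).$$
Initially $\mathcal Q=0$. We write $\approx$ for equality up to terms that are real-linear and homogeneous in the *undifferentiated* components of $\mathcal Q$, with smooth coefficients. In particular, the antisymmetric parts of $K$, $Z$, $Y$ and $\mathcal F$ are $\approx0$.

*Step 1: $\mathcal T$, $\mathcal G$ and $\mathcal L$.* From (7),
$$\dot\Gamma=-K\times a+N\operatorname{Im}\mathcal F,\qquad \dot K=d_\Gamma a-N\operatorname{Re}\mathcal F-Y/t .$$
We use $(K\times a)\times\theta=a\,\mathcal G-K\wedge dN$ and $d_\Gamma a\cdot\theta=-a\cdot\mathcal T$. Together with Lemma 1 and (11), they give
$$\begin{aligned}\dot{\mathcal T}&=-a\,\mathcal G+N*\operatorname{Im}\big(\mathcal F-\mathcal F^T+\operatorname{tr}\mathcal F\big)\approx0,\\ \dot{\mathcal G}&=-a\cdot\mathcal T-N\operatorname{Re}\mathcal V-t^{-1}Y\cdot\theta\approx0,\\ \dot{\mathcal L}&=\textstyle\sum\kappa_\alpha\beta_\alpha-\lambda\cdot\mathcal T-N\operatorname{Im}\mathcal V\approx\sum\kappa_\alpha\beta_\alpha .\end{aligned}$$

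*Step 2: the constants $\kappa_\alpha$.* The operator $d_B$ has injective symbol, so its kernel varies continuously as long as its dimension is constant. The initial flat connection therefore has a basis of parallel sections close to the $\sigma_\alpha$. Transport these sections by $\dot\sigma=-\lambda\times\sigma$. They stay parallel, because $\partial_t(d_B\sigma)=-\lambda\times d_B\sigma$.

Differentiating (6) and using Step 1 gives
$$\Big|\sum_\alpha\kappa_\alpha\int_\Sigma(\sigma\cdot\theta)\wedge\beta_\alpha\Big|\le C\|\mathcal Q\|_0 .$$
The matrix of these integrals is close to the Gram matrix. Hence $|\kappa|\le C\|\mathcal Q\|_0$.

*Step 3: $v$ and $\mathcal S$.* Let $D$ denote the connection $\Gamma$ acting on all frame indices, and put $(\operatorname{curl}\mathcal F)_{lm}=\epsilon_{lbc}D_b\mathcal F_{cm}$. Since $\partial_t(*\theta)=NK\times\theta$, equation (15) reads in frame components
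$$\begin{aligned}\partial_t(\mathcal F_{lm})\approx\Big(&-iN\operatorname{curl}\mathcal F+N\big[*(K\times\mathcal F)+K\mathcal F-(\operatorname{tr}K)\mathcal F\big]+iE\\&-\frac it\big[\operatorname{Im}\mathcal F+*(k\times X)+i*(K\times Y)\big]\Big)_{lm}.\end{aligned}$$
Here $E_{lm}=(\epsilon_{mbc}\mathcal F_{lb}+\epsilon_{lbc}\mathcal F_{bm})a_c$, which is symmetric and traceless when $\mathcal F$ is symmetric.

We first take the trace. The first square bracket is traceless by Lemma 1. Furthermore $\operatorname{tr}\operatorname{curl}\mathcal F=\operatorname{div}v$, $\ \langle k,X\rangle=\frac12\operatorname{Im}\mathcal D$ and $\langle K,Y\rangle=-t\rho'$. Therefore
$$\dot{\mathcal S}\approx-iN\operatorname{div}v .$$

Next we contract with $\epsilon_{plm}$. Up to $\approx$, only the curl and $NK\mathcal F$ contribute. We have
$$\epsilon_{plm}(\operatorname{curl}\mathcal F)_{lm}=(\operatorname{curl}v)_p-D_p\mathcal S+D_l\mathcal F_{lp}.$$
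The Bianchi identity $d_A(*\mathcal F)=0$ gives $D_l\mathcal F_{lp}\approx-i\epsilon_{plm}(K\mathcal F)_{lm}$. This term cancels the contribution of $NK\mathcal F$, and we are left with
$$\dot v\approx-iN(\operatorname{curl}v-\operatorname{grad}\mathcal S).$$

*Step 4: the degeneracy constraint.* Identity (5) reads
$$d\mathcal L=-\big(\operatorname{Re}\mathcal S+\tfrac12\mathcal D\big)\mathrm{vol}-Z\cdot\mathcal T .$$
By Steps 1 and 3, the time derivative of the right side is $\approx-(N\operatorname{Im}\operatorname{div}v+\frac12\dot{\mathcal D})\mathrm{vol}$.

For the left side, apply $d$ to the exact formula for $\dot{\mathcal L}$ in Step 1. By Lemma 1,
$$d_\Gamma\mathcal T=\big(\operatorname{Re}*\mathcal F+\tfrac12K\times K\big)\times\theta\approx0 .$$
Thus $d\dot{\mathcal L}\approx\sum\kappa_\alpha d\beta_\alpha-N\operatorname{Im}\operatorname{div}v\,\mathrm{vol}$. The derivatives of $v$ cancel between the two sides, and
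$$\dot{\mathcal D}\approx-2\textstyle\sum\kappa_\alpha*d\beta_\alpha .$$

*Step 5: conclusion.* The only spatial derivatives of $\mathcal Q$ in these equations occur in the operator
$$(v,\mathcal S)\mapsto-iN(\operatorname{curl}v-\operatorname{grad}\mathcal S,\ \operatorname{div}v).$$
It is skew-adjoint up to terms of order zero. With Step 2, we get $\big|\frac d{dt}\|\mathcal Q\|_0^2\big|\le C\|\mathcal Q\|_0^2$, where the norm is that of $h_t$. Hence $\mathcal Q=0$ and $\kappa=0$. ∎

### 4.4. The Cauchy problem

Suppose that $\sigma$ is a section of the Lorentz algebra bundle which is $\mathring\nabla$-parallel along each leaf. Replacing $\mathring\nabla$ by $\mathring\nabla+\sigma\,d\phi$ changes $\lambda$ to $\lambda+\sigma$ and preserves all the equations of Proposition 3. In the pure tetrad formulation this is the transformation $e\mapsto\Lambda(\phi)e$, an instance of the remnant symmetries of [FF]. It leaves the metric and the data on every leaf unchanged, and it is absent if $\mathfrak s=0$.

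**Theorem 11.** *Let $f'f''\neq0$, and let $(h,K,Z)$ be regular leaf data at level $t_0$ on a closed three-manifold $\Sigma$.*

1. *(Existence.) For some $\tau>0$ there is a smooth solution $(g,\mathring\nabla)$ of the $f(T)$ equations on $(t_0-\tau,t_0+\tau)\times\Sigma$ which induces these data and has $f'(T)=t$ with $dt$ timelike. If the initial flat connection has trivial holonomy, the solution comes from a global tetrad.*
2. *(Uniqueness.) Any two smooth solutions inducing these data on a leaf agree near that leaf, up to a diffeomorphism fixing it and a transformation $\mathring\nabla\mapsto\mathring\nabla+\sigma\,d\phi$.*
3. *(Stability.) All leaf data with the same $\dim\mathfrak s$ that are sufficiently close to $(h,K,Z)$ in $H^7\times H^6\times H^5$ are regular. Their solutions exist on a common time interval. In the gauge of Section 4.2, they depend continuously on the data in $C^\infty$.*

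*Proof.* Proposition 9 solves the reduced system, and Proposition 10 gives the constraints. By (R3), the lapse has no zeros for $t$ near $t_0$. Proposition 3 then gives a solution of (2). The holonomy of $\mathring\nabla$ is that of its restriction to $\Sigma$. This proves (1).

For (2), put a given solution in the gauge of Section 3, starting from the coframe $\theta_0$. It satisfies (7), and by (4) it satisfies (15). By (11), $\mathcal M=0$ and $\mathcal N=J$. The parallel sections at time $t$ are obtained by transport from $\mathfrak s$, so for $t$ near $t_0$ the functionals $\ell_\alpha$ restrict to an isomorphism on them. A unique transformation $\lambda\mapsto\lambda+\sigma$ therefore achieves $\ell_\alpha(\lambda)=0$. The result solves the reduced system with $\kappa=0$, and Proposition 9 applies.

For (3), nearby data have orthonormal coframes for which $U$ is $H^5$-close to $U_0$. Condition (R1) is open. Given an element of $\ker\mathcal P$ for the new data, subtract a parallel section so that $\ell_\alpha(\lambda)=0$. It then vanishes by the uniqueness in Lemma 8, which proves (R2). The lapse is close to the original one by (17) and interpolation, which proves (R3). The remaining claims follow from Propositions 9 and 10. ∎

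**Remark 12.** The polynomial $P$ has degree six and involves only derivatives along the leaves. Together with the two gravitational polarizations, of degree two each, it accounts for a total degree of ten. This suggests that three of the five degrees of freedom counted in [LMM, BN] on generic hypersurfaces are instantaneous modes on the leaves. We offer this only as an interpretation. Note also that $P\equiv0$ when $Z=0$, as happens for spatially flat cosmologies. There is thus no conflict with the examples of [OINC, IGO].

## 5. Cosmological data

We consider data of Friedmann–Lemaître–Robertson–Walker (FLRW) type,
$$K=Hh,\qquad Z=zh,\qquad z=z_1+iz_2\ne0,\qquad y=H-z_2,$$
where $H$ and $z$ are constants. The connection $D+Z\times$ is flat exactly when $h$ has constant curvature $z^2$. So $z$ is real for spherical leaves and imaginary for hyperbolic ones. The other constraints are
$$3(H^2+z^2)=\rho,\qquad 6Hy=-t\rho'. \tag{18}$$
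Here $J=6y(H+y)/t-(t\rho')'$. Put $\gamma=H+y+H^2z_2/z^2$. This equals $2H$ in the spherical case and $-y^2/z_2$ in the hyperbolic case.

**Proposition 13.** *FLRW data with $\gamma J\neq0$ are regular on every closed hyperbolic manifold and on every spherical space form other than $S^3$.*

*Proof.* Formula (14) gives $P(\xi)=8|z|^2\gamma|\xi|^6$, so (R1) holds. From (12),
$$*\mathcal M=(\operatorname{curl}-2z)\lambda^\perp,\qquad\text{where }\lambda^\perp=\lambda+(H/z)\operatorname{grad}N.$$
If $\mathcal M=0$, then $\operatorname{div}\lambda^\perp=0$. Since $\operatorname{Re}\mathcal F+K^2=-z^2h$, we obtain
$$\mathcal N=2(H+y)(\Delta+3z^2)N-2H\operatorname{Im}\operatorname{div}\lambda+6H^2z_2N=2\gamma(\Delta+3z^2)N .$$

In the hyperbolic case, $\operatorname{curl}-2z$ is injective because curl is symmetric and $z\notin\mathbb R$. The operator $\Delta+3z^2$ is negative.

On $S^3$, the kernel of $\operatorname{curl}-2z$ is the three-dimensional space of Hopf fields of one chirality. It contains the parallel sections, so it coincides with them. The same is then true on any quotient. The kernel of $\Delta+3z^2$ consists of the restrictions of linear functions on $\mathbb R^4$. No nonzero linear function is invariant under a nontrivial group acting freely on $S^3$.

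This proves (R2). Finally, the lapse is the nonzero constant $J/(6\gamma z^2)$. ∎

For example, let $f(T)=T+\alpha T^2-2\Lambda$ with $\alpha\ne0$, $\Lambda>0$ and $4\alpha\Lambda\ne1$. At $t_0=1$, equations (18) are solved by $H^2=z^2=\Lambda/6$, and $J=\Lambda-1/(4\alpha)\neq0$. On $\Sigma=\mathbb{RP}^3=SO(3)$ the flat connection is that of an invariant frame. These are therefore regular data of the pure tetrad formulation.

We now construct inhomogeneous data, following the conformal method [Yo]. Let $L$ be the conformal Killing operator of the FLRW metric $h_0$. Let $\mathsf G$ be a finite group of orientation-preserving isometries with no nonzero invariant conformal Killing field. For hyperbolic $\Sigma$ we can take $\mathsf G$ trivial. For $\mathbb{RP}^3$ we can take the group induced by the diagonal matrices in $SO(4)$.

**Proposition 14.** *Fix FLRW data as in Proposition 13. Let $h^{TT}$ and $K^{TT}$ be smooth $\mathsf G$-invariant transverse traceless tensors, small in $H^8$ and $H^6$ respectively. Then there are regular leaf data of the form*
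$$h=e^{2\psi}(h_0+h^{TT}),\qquad K=(H+\chi)h+K^{TT}+LW,$$
*whose flat connection is the gauge transform of the FLRW one by $\exp\lambda$. The fields $(\psi,\chi,W,\lambda)$ are unique among small invariant fields.*

*Proof.* We work with invariant fields, and identify $(T\Sigma,h)$ with $(T\Sigma,h_0)$ by the positive square root.

First we solve $Z\cdot\theta=0$ for $\lambda\in H^7$, given $h\in H^8$. By (5), $d(Z\cdot\theta)=\frac12(\bar R-\langle Z,Z\rangle)\mathrm{vol}$, so the equation is a smooth map into $\mathcal W^6$. Its derivative in $\lambda$ is $*(\operatorname{curl}-2z)$. The kernel of this operator consists of Killing fields, so by the Hodge decomposition it is an isomorphism $H^7\to\mathcal W^6$ on invariant fields. The implicit function theorem gives $Z=Z[h]\in H^6$, with $\langle Z,Z\rangle=\bar R$. In particular, the first variation satisfies $4z\,\delta(\operatorname{tr}Z)=\delta\bar R$.

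The remaining constraints define a smooth map of $(\psi,\chi,W)\in H^8\times H^6\times H^7$ into $H^6\times H^6\times H^5$. Put $r=\delta\bar R=-4(\Delta+3z^2)\psi$. The derivative of the map at the FLRW data is
$$\Big(r+12H\chi,\quad 6(H+y)\chi-\frac{Hz_2}{2z^2}\,r,\quad \operatorname{div}LW-2\,d\chi\Big).$$
The first two components have determinant $6\gamma\neq0$ in $(r,\chi)$. The operators $\Delta+3z^2$ and $\operatorname{div}L$ are invertible on invariant fields. So the implicit function theorem applies again.

The same computation shows that the full system, with $d(Z\cdot\theta)=0$ adjoined, has injective Douglis–Nirenberg symbol at the FLRW data. The weights of $(\psi,\chi,W,\lambda)$ are $(2,0,1,1)$. Injectivity persists at nearby solutions, which are therefore smooth. They are regular by Theorem 11(3). ∎

Thus the nonlinear theory near these cosmologies has a unique and stable evolution, with the same freely specifiable data as GR. The next result shows that ellipticity alone does not give uniqueness.

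**Proposition 15.** *FLRW data on $S^3$ with $HJ\ne0$ have infinitely many inequivalent developments, which all agree for $t\le t_0$.*

*Proof.* Define $H(t)$ and $r(t)=1/|z(t)|$ by (18). Differentiating (18) gives
$$N_0:=\frac{r^2J}{12H}=\frac{r'}{rH}=r^2\Big(H'+\frac Ht\Big).$$
Let $h_1$ be the unit round metric, and let $\nu(t)$ be any smooth curve of small first spherical harmonics. Consider the metric with spatial part $h=r^2h_1$, lapse $N=N_0+\nu$ and shift $H\operatorname{grad}_{h_1}\nu$. Let $\mathring\nabla$ be the connection for which $n$ and an invariant orthonormal frame of the leaves are parallel.

Since $D^2\nu=-r^{-2}\nu h$, we have $K=Hh$ and $Z=zh$ on every leaf. So all the constraints hold. By (10), the remaining field equation is
$$H'h=D^2N+r^{-2}Nh-t^{-1}Hh .$$
The function $\nu$ drops out, and the equation holds by the formula for $N_0$.

Choose $\nu=0$ for $t\le t_0$. The range of the invariant $g(d\phi,d\phi)=-N^{-2}$ on each leaf determines $\max|\nu(t)|$, so it distinguishes infinitely many of these solutions. ∎

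The metrics in this proof are of the type found by Stephani [St] for perfect fluids in GR.

## Appendix A. Linearized theory on transversal hypersurfaces

Around the spherical FLRW solutions, the leaves cannot be replaced by hypersurfaces transversal to them.

**Proposition 16.** *Let $S$ be a smooth hypersurface in a spherical FLRW solution, transversal to the leaf at a point $q$. Then $q$ has a neighbourhood $\Omega$ with the following property. For all $q'\in\Omega\setminus S$, $s\in\mathbb N$ and $\varepsilon>0$, there is a smooth solution of the linearized equations on $\Omega$ such that:*

- *$\delta g=0$ and $\delta\phi=0$;*
- *all its derivatives up to order $s$ are smaller than $\varepsilon$ on $S\cap\Omega$;*
- *the traceless part of $\delta k$, which is gauge invariant, has norm at least one at $q'$.*

*Proof.* Keep $g$ fixed and vary the flat connection by a real infinitesimal rotation $\lambda$. Then $\delta k=d_B\lambda$ and $\delta X=0$. By Proposition 3, the only condition is $\delta\mathcal L=0$, that is, $\operatorname{curl}\lambda=2z\lambda$ on each leaf. It implies that $\delta k$ is traceless. In a parallel frame $e_m$ the condition reads $\epsilon_{lmb}e_m(\lambda_b)=0$. Its solutions do not depend on the radius of the leaf, and they can be multiplied by any function of $t$.

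There are local solutions with $d_B\lambda\ne0$ at a given point. Indeed, take $\lambda_3=0$, and let $\lambda_1+i\lambda_2$ be a local holomorphic coordinate on the base of the Hopf fibration generated by $e_3$.

Choose $\Omega=I\times\Omega_0$, with $\Omega_0$ a small coordinate cube in which $S$ cuts each leaf in a graph. In the leaf of $q'$, choose a thin compact neighbourhood $\mathcal K_1$ of this graph and a small closed ball $\mathcal K_2$ around $q'$. We take them disjoint, with connected complement in a larger ball. Let $\lambda_0$ be zero near $\mathcal K_1$, and a solution with $|d_B\lambda_0(q')|=2$ near $\mathcal K_2$.

We use the Lax–Malgrange theorem [Na, §3.10]. It states that, for an elliptic operator with analytic coefficients, solutions near a compact set are $C^\infty$ limits on that set of global solutions, provided that its complement has no relatively compact component. Apply it to $\Delta_H-4z^2$ on the larger ball, where $\Delta_H=\operatorname{curl}^2-\operatorname{grad}\operatorname{div}$. This gives solutions $u$ approximating $\lambda_0$ on $\mathcal K_1\cup\mathcal K_2$. Following [EP], put
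$$\lambda=(8z^2)^{-1}(\operatorname{curl}+2z)\operatorname{curl}u .$$
This field solves $\operatorname{curl}\lambda=2z\lambda$ and also approximates $\lambda_0$.

Finally, fix a cutoff function of $t$ equal to one at $q'$, with support so short that $S\cap\Omega$ meets it only over $\mathcal K_1$. Multiply $\lambda$ by this cutoff, and take the approximation sufficiently accurate. ∎

## Appendix B. Long proofs

*Proof of Lemma 6.* The terms containing $\lambda$ and $\lambda'$ are symmetric by Stokes' theorem and the symmetry of $Z$.

For the terms containing $N$ and $N'$, it suffices that $\operatorname{tr}S-S$ be divergence-free for $S=K$ and $S=X$. For $K$ this is the momentum constraint. For $X$ it follows from $d_\Gamma(X\times\theta)=-(k\times X)\times\theta=0$, by Lemma 1.

For the mixed terms, we have $d_\Gamma(K\times\theta)=0$ and, since $Z$ and $K$ are symmetric, $Z\times(K\times\theta)=-\theta\wedge(Z\cdot K)$. Hence
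$$d_B(NK\times\theta)=\theta\wedge\big(a\cdot(K\times\theta)-N\,Z\cdot K\big).$$
Integration by parts gives
$$\int_\Sigma N\langle d_B\lambda',K\rangle\,\mathrm{vol}=\int_\Sigma(\lambda'\cdot\theta)\wedge\big(N\,Z\cdot K-a\cdot(K\times\theta)\big).$$
The imaginary part of this identity is the required symmetry.

Now assume that $P$ has no zeros. By Lemma 5, the elliptic estimate for $\mathcal E$ gives
$$\|N\|_2+\|\lambda\|_1\le C\big(\|\mathcal M\|_0+\|d\mathcal M\|_0+\|\mathcal N\|_0+\|N\|_1+\|\lambda\|_0\big).$$
So $\mathcal P$ has finite-dimensional kernel and closed range. Smooth elements are dense in $\mathcal W^0\times L^2$, so a functional annihilating the range is represented by a pair of distributions $(N',\lambda')$. By symmetry, $\mathcal P(N',\lambda')=0$. Then $\mathcal E(N',\operatorname{grad}N',\lambda')=0$, and elliptic regularity shows that the pair is smooth. The same argument applies to any element of the kernel. ∎

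*Proof of Lemma 8.* Consider the operator
$$(N,\lambda,\kappa)\mapsto\Big(\mathcal M-\textstyle\sum\kappa_\alpha\beta_\alpha,\ \mathcal N,\ \ell(\lambda)\Big),\qquad H^2\times H^1\times\mathbb C^{\dim\mathfrak s}\to\mathcal W^0\times L^2\times\mathbb C^{\dim\mathfrak s},$$
with $a=\operatorname{grad}N$. At $U_0$ it is an isomorphism, by Lemma 6, (R2) and the invertibility of the Gram matrix. It depends continuously on $U\in C^1$, so it remains an isomorphism for small $\delta$. This gives existence and uniqueness.

Adjoin to (16) the exterior derivatives of its first two equations. We obtain a system
$$\widehat{\mathcal E}(U)\,\mathsf m=\mathsf j(t,U),$$
which is (13) up to terms of finite rank. The key point is that the fields $\theta$, $A$ and $B$ are differentiated in its coefficients only through $d\theta$, $dA$ and $dB$. For compatible $U$ these equal
$$\Theta,\qquad *\mathcal F-\tfrac12A\times A,\qquad -\tfrac12B\times B .$$
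Thus the coefficients of $\widehat{\mathcal E}(U)$ and the source $\mathsf j(t,U)$ are smooth *pointwise* functions of $t$ and $U$.

The symbol remains injective for small $\delta$. Hence $\mathsf m$ is smooth, and it depends smoothly on parameters. Since $\widehat{\mathcal E}(U_0)$ is injective with injective symbol, we have
$$\|\mathsf m\|_{s+1}\le C\|\widehat{\mathcal E}(U)\mathsf m\|_s\qquad(0\le s\le4) \tag{19}$$
at $U=U_0$. Multiplication $H^4\times H^s\to H^s$ is continuous for these $s$, so (19) persists for small $\delta$. In particular, the solution satisfies $\|\mathsf m\|_5\le C$.

For $s>4$, differentiate the system $s$ times. Estimate (19) at order zero and the Moser commutator estimates give
$$\|\mathsf m\|_{s+1}\le C_s\big(1+\|U\|_s+\|\mathsf m\|_s\big).$$
Induction on $s$ proves the first inequality in (17). For the second, apply (19) at order zero to
$$\widehat{\mathcal E}(U)(\mathsf m-\mathsf m')=\mathsf j(t,U)-\mathsf j(t,U')-\big(\widehat{\mathcal E}(U)-\widehat{\mathcal E}(U')\big)\mathsf m',$$
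and use that $\mathsf m'$ is bounded in $C^1$. ∎

*Proof of Proposition 9.* First prescribe arbitrary smooth multipliers $(N,a,\lambda)$. The equations for $\theta$, $\Theta$, $A$ and $B$ contain no spatial derivatives of $U$. Since $\dot\theta=NK$, the last equation in (15) has the form
$$\dot{\mathcal F}=-iN*d\mathcal F+\text{terms of order zero in }U,$$
and $*d$ is formally self-adjoint for $h$. So the system is quasilinear symmetric hyperbolic, and it involves at most first derivatives of the multipliers. Such a system has a unique smooth local solution, which continues as long as it stays bounded in $C^1$ with $\theta$ uniformly invertible [Ta, Ch. 16].

This solution remains compatible. Indeed, $\dot F_B=F_B\times\lambda$, so $F_B=0$. By (4), the difference $\mathcal R=F_A-*\mathcal F$ then satisfies
$$\dot{\mathcal R}=i\,\mathcal R\times a-\frac it\operatorname{Im}\mathcal R ,$$
so $\mathcal R=0$. Finally, $\partial_t(d\theta-\Theta)=N\operatorname{Im}\mathcal R=0$.

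We now iterate. Let $U^0$ be the initial value, constant in time. Given $U^n$, let $U^{n+1}$ be the solution with the multipliers $\mathsf m(t,U^n)$. All iterates are compatible, so Lemma 8 applies as long as they stay in the ball $\|U-U_0\|_4<\delta$. There, the energy estimates and (17) give, for $s\ge5$,
$$\|U^{n+1}(t)\|_s\le C_s\Big(\|U^0\|_s+\Big|\int_{t_0}^t\big(1+\|U^{n+1}\|_s+\|U^n\|_s\big)\Big|\Big).$$
Gronwall's inequality, applied to $\max_{n'\le n+1}\|U^{n'}\|_s$, yields bounds independent of $n$.

The bound for $s=5$ controls $\|\dot U^{n+1}\|_4$. Hence there is $\tau>0$, uniform for initial values near $U_0$ in $H^5$, such that no iterate leaves the ball for $|t-t_0|<\tau$. On this same interval the iterates are bounded in every $H^s$.

The $L^2$ energy estimate for differences and the second inequality in (17) give
$$\|U^{n+1}(t)-U^n(t)\|_0\le C\Big|\int_{t_0}^t\|U^n-U^{n-1}\|_0\Big| .$$
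So the iterates converge in $L^2$, uniformly in $t$, and by interpolation in every $H^s$. The limit is a compatible solution. Its smoothness in $t$ follows from the equations and Lemma 8.

For two solutions, the same difference estimate gives
$$\|U(t)-U'(t)\|_0\le C\|U(t_0)-U'(t_0)\|_0 .$$
This proves uniqueness. Interpolation with the $H^s$ bounds proves continuous dependence. ∎
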